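\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\indic}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\Qu}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{Step #1}:}
\allowdisplaybreaks

\title{Projections of Local Martingales and Polar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take independent squared Bessel processes $X$ and $Y$ with dimensions $m$ and $n-m$, where $n\ge2$, and any nonnegative local martingale $M=h(\cdot,X+Y)$ with $h$ continuous. Set $\mu(\ud t)=-\ud\E[M_t]$. We find the Doob-Meyer decomposition of the projection of $M$ on the filtration of $X$. The projection is a local martingale if, and only if, $\int|t-u|^{-m/2}\mu(\ud u)=\infty$ for $\mu$--almost every $t$. The critical dimension, which Kardaras and Ruf showed to be two for the scale function, can take every value in $[0,2]$. This result follows from a criterion for general Markov processes: the local martingale property survives exactly when the mass lost by $M$ is carried by a set that is polar for the observed process. The criterion also applies to a class of dependent, non-Markovian observations.
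\end{abstract}

\maketitle

\section*{Introduction}

A nonnegative strict local martingale loses mass over time. After projection on a smaller filtration, some of this loss may show up as a drift. We determine how much of it does.

\textsc{F\"ollmer} and \textsc{Protter} \cite{FP} found that the reciprocal of the modulus of three-dimensional Brownian motion acquires a drift when one coordinate is observed, and none when two are. \textsc{Larsson} \cite{L} gave a general sufficient condition for a drift to appear, namely the solvability of an extension problem for the \textsc{F\"ollmer} measure, and located the drift under that condition. \textsc{Kardaras} and \textsc{Ruf} \cite[Theorem~1.1]{KR} treated the scale function of a sum $X+Y$ of independent squared \textsc{Bessel} processes. They computed the drift in the filtration of $X$ and showed that it is present exactly when the dimension of $X$ is below two. Consequences for arbitrage theory are studied in \cite{KR2,BMP}.

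We extend the theorem of \cite{KR} in two stages. First, the scale function is replaced by an arbitrary nonnegative space-time harmonic function. The answer remains explicit, but it is no longer decided by whether $X$ hits zero. Second, we give a necessary and sufficient condition for an arbitrary c\`adl\`ag \textsc{Markov} process $X$ and an arbitrary independent process $Y$. Independence can be weakened to an equivalence condition on bridges. In each case the condition is read off from the original local martingale, without computing its projection.

Several classical ideas enter the proofs. \textsc{F\"ollmer} \cite{F} characterised class (D) through evanescent sets, and Theorem~\ref{T:2}(a) is a disintegrated form of his result. The correspondence between additive functionals and measures that do not charge polar sets goes back to \textsc{Revuz} \cite{R} and, in space-time, to \textsc{Dynkin} \cite{D1,D2}. When the observed process is itself \textsc{Markov}, Theorem~\ref{T:2}(b) is a close relative of that correspondence. The link between \textsc{Riesz} capacity and stable regenerative sets is in \cite{H}, and the splitting of a measure by its potential in Section~\ref{S:4} follows the theory of random coverings \cite{Kah,Fan}. We prove the versions of these facts that we need.

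\section{Main Results}\label{S:1}

All filtrations are augmented to satisfy the usual conditions. Let $M$ be a nonnegative c\`adl\`ag supermartingale, with $\E[M_0]<\infty$, in a filtration $\G_\cdot$. Its optional projection $Z$ on a subfiltration $\F_\cdot$ is a c\`adl\`ag supermartingale; see \cite[VI.18 and VI.47]{DM}. Write
\[
Z=Z_0+N-A,
\]
where $N$ is an $\F_\cdot$--local martingale, $A$ is predictable and nondecreasing, and $N_0=A_0=0$. Define a finite measure $\mu$ on $(0,\infty)$ by
\[
\mu((0,t]):=\E[M_0]-\E[M_t],\qquad t\ge0.
\]
For a local martingale, this is the default function of \cite{ELY}. Since $Z+A$ is a nonnegative local martingale, we have
\begin{equation}\label{eq:basic}
\E[\xi(A_T-A_s)]\le\E[\xi(M_s-M_T)]
\end{equation}
for $s<T$ and bounded $\F_s$--measurable $\xi\ge0$. For the same reason, $N$ is a martingale if, and only if, $\E[A_t]=\mu((0,t])$ for all $t$.

\subsection{Squared Bessel processes}

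Fix $n\ge2$ and $m\in[0,n]$. Let $X$ and $Y$ be independent squared \textsc{Bessel} processes of dimensions $m$ and $n-m$, started at $x_0,y_0\ge0$ with $x_0+y_0>0$. Then $R:=X+Y$ is a strictly positive squared \textsc{Bessel} process of dimension $n$. Let $\G_\cdot$ be generated by $(X,Y)$ and $\F_\cdot$ by $X$.

\begin{thm}\label{T:1}
Let $h:[0,\infty)\times(0,\infty)\to[0,\infty)$ be continuous, and suppose that $M=h(\cdot,R)$ is a local martingale. Set
\begin{equation}\label{eq:G}
G:=\Big\{t>0\ \Big|\ \int|t-u|^{-m/2}\mu(\ud u)<\infty\Big\},
\end{equation}
with $G=(0,\infty)$ if $m=0$. Then, for every $t\ge0$,
\begin{equation}\label{eq:EA}
\E[A_t]=\mu(G\cap(0,t])
\end{equation}
and, with convergence in probability,
\begin{equation}\label{eq:A}
A_t=\lim_{\eps\downarrow0}\int_{(0,t]}\frac{\indic_{\{X_u\le\eps\}}}{\P[X_u\le\eps]}\,\mu(\ud u).
\end{equation}
In particular:
\begin{itemize}
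\item $Z$ is a local martingale if, and only if, $\mu(G)=0$;
\item $N$ is a martingale if, and only if, $\mu(G^c)=0$.
\end{itemize}
\end{thm}

To specialise to the scale function, set $s_n(w):=w^{1-n/2}$ and $c_n:=2/\Gamma(n/2-1)$ for $n>2$, and $s_2(w):=-\log w$ and $c_2:=2$. Write
\[
k^d_t(x):=(2t)^{-d/2}\e^{-x/(2t)},\qquad t>0,\quad x,d\ge0.
\]
For $0<m<2$, let $\Lambda:=\lim_{\eps\downarrow0}m\eps^{-m/2}\int_0^\cdot\indic_{\{X_u\le\eps\}}\ud u$ be the \textsc{Markov} local time of $X$ at zero. This limit exists almost surely and is continuous; see \cite[Section~2]{KR}.

\begin{cor}\label{C:1}
The projection of $s_n(R)$ is $Z_t=f(t,X_t)$, where $f(t,x):=\E[s_n(x+Y_t)]$. It satisfies $Z=Z_0+N-A$ with
\[
A=\begin{cases}
0,&\text{if }m\ge2;\\
\frac{c_n}{2}\Gamma(m/2)\int_0^\cdot k^{n-m}_u(y_0)\,\ud\Lambda_u,&\text{if }0<m<2;\\
c_n\int_0^\cdot k^n_u(y_0)\indic_{\{X_u=0\}}\,\ud u,&\text{if }m=0.
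\end{cases}
\]
Here $N$ is a strict local martingale if $m\ge2$ and a martingale if $m<2$.
\end{cor}

For $(x_0,y_0)=(1,0)$, this is the decomposition in \cite[Theorem~1.1]{KR}.

\begin{rem}
Every finite measure $\mu$ with compact support in $(0,\infty)$ occurs in Theorem~\ref{T:1}. Indeed, $k^n_t(w)$, extended by zero to $t\le0$, is smooth on $\Real\times(0,\infty)$ and solves $\partial_tk=2w\partial_w^2k+n\partial_wk$. Hence
\[
h(t,w):=\int_{(t,\infty)}\frac{k^n_{u-t}(w)}{k^n_u(R_0)}\,\mu(\ud u)
\]
gives a local martingale, and $\E[M_t]=\mu((t,\infty))$ by \eqref{eq:exit} below.

Let $\beta\in(0,1]$, and choose $\mu$ with $\mu([t-r,t+r])\asymp r^\beta$ for $r\le1$ and $t$ in its support. A \textsc{Cantor} measure will do, or \textsc{Lebesgue} measure on an interval if $\beta=1$. Then $Z$ is a local martingale exactly when $m\ge2\beta$. For a point mass, it is one exactly when $m>0$. Thus every critical dimension in $[0,2]$ occurs. Sums of such examples give projections for which $A\neq0$ and $N$ is also a strict local martingale.
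\end{rem}

\subsection{General Markov processes}\label{SS:1.2}

Now let $W$ be a c\`adl\`ag process in a Polish space $E$, generating $\G_\cdot$. Let $\cH_t$ be the completion of $\sigma(W_u:u\ge t)$. We assume only the simple \textsc{Markov} property: $\sigma(W_u:u\le t)$ and $\cH_t$ are independent given $W_t$. The supermartingale $M$ is assumed to satisfy $M_t=h(t,W_t)$ almost surely for each $t>0$, with $h(t,\cdot)$ Borel.

We work along the grids $D_j:=\{\Delta_j,2\Delta_j,\dots\}$, where $\Delta_j:=\delta2^{-j}$, and put $D:=\bigcup_jD_j$. The number $\delta>0$ is chosen so that, for all $s\in D$, we have $\mu(\{s\})=0$ and $\G_s=\sigma(W_u:u\le s)$ up to null sets. When $\F_\cdot$ is generated by a c\`adl\`ag process $X$, we require the same of $\F_s$ and $X$. Since $L^2(\G_\infty)$ is separable, only countably many $\delta$ are excluded. For $r\in D_j$, write $r^+:=r+\Delta_j$.

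The formula
\begin{equation}\label{eq:gamma}
\int g\,\ud\gamma_j:=\sum_{r\in D_j}\E\big[g(r,W_r)(M_r-M_{r^+})\big]
\end{equation}
defines finite positive measures $\gamma_j$ on $(0,\infty)\times E$, whose time marginals converge weakly to $\mu$. Any weak limit point $\gamma$ of $(\gamma_j)$ is called a \emph{default measure}. It records when and where $M$ loses mass.

A Borel set $\Sigma\subseteq(0,\infty)\times E$ is \emph{polar} for $W$ if, almost surely, $(t,W_{t-})\notin\Sigma$ for all $t>0$. Countable unions of polar sets are polar. Hence every finite measure $\nu$ splits uniquely into a part carried by a polar set and a part $\nu^{\mathrm{reg}}$ that charges no polar set.

On the path space $E^D$, with coordinates $\omega_r$, put $\W_s:=\sigma(\omega_r:r\le s)$ and $\W_{t-}:=\sigma(\omega_r:r<t)$. Let $\mathcal C_s$ consist of the bounded continuous functions of finitely many $\omega_r$ with $r\le s$. The first condition below says that $W$ has continuous bridges.
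\begin{itemize}
\item[(B)] There are probabilities $\P^{t,w}$ on $\W_{t-}$, for $t>0$ and $w\in E$, with the following property. For $s\in D$ and $\xi\in\mathcal C_s$, the map $(t,w)\mapsto\P^{t,w}[\xi]$ is continuous on $(s,\infty)\times E$, and $\E[\xi(W)\mid W_r]=\P^{r,W_r}[\xi]$ for $s<r\in D$.
\end{itemize}
The second concerns a continuous map $\phi$ from $E$ to another Polish space. It says that, given the current observation $\phi(W_t)$, the observed past rules out no value of $W_t$.
\begin{itemize}
\item[(H)] If $\phi(w)=\phi(w')$, then for every $t>0$ the laws of $(\phi(\omega_r))_{r<t}$ under $\P^{t,w}$ and $\P^{t,w'}$ are equivalent.
\end{itemize}

\begin{thm}\label{T:2}
Assume \textup{(B)}, and let $\gamma$ be a default measure. Below, $s<T$ are in $D$, and $\xi$ is bounded and $\W_s$--measurable with $\xi(W)$ being $\F_s$--measurable.
\begin{itemize}
\item[(a)] Let $\F_\cdot$ be any subfiltration. For $r\in D$, choose a $\W_r$--measurable $z_r\ge0$ with $Z_r=z_r(W)$ almost surely, and set $z^*_t:=\sup_{r<t}z_r$. Then
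\[
\E[\xi(W)(A_T-A_s)]=\int_{(s,T]\times E}\P^{t,w}\big[\xi\indic_{\{z^*_t<\infty\}}\big]\,\gamma(\ud t,\ud w).
\]
\item[(b)] Let $\F_\cdot$ be generated by $X=\phi(W)$, where $\phi$ satisfies \textup{(H)}. Let $\gamma_X$ be the image of $\gamma$ under $(t,w)\mapsto(t,\phi(w))$, and take polarity with respect to $X$. Then, for all Borel $g\ge0$,
\[
\E\Big[\int_0^\infty g(t,X_{t-})\,\ud A_t\Big]=\int g\,\ud\gamma_X^{\mathrm{reg}}.
\]
Hence $Z$ is a local martingale if, and only if, $\gamma_X$ is carried by a polar set; and $N$ is a martingale if, and only if, $\gamma_X$ charges no polar set. If $\Sigma$ is a polar set carrying $\gamma_X-\gamma_X^{\mathrm{reg}}$, then $A$ is determined by
\begin{equation}\label{eq:Ab}
\E[\xi(W)(A_T-A_s)]=\int_{(s,T]\times E}\P^{t,w}[\xi]\,\indic_{\{(t,\phi(w))\notin\Sigma\}}\,\gamma(\ud t,\ud w).
\end{equation}
\end{itemize}
\end{thm}

Condition (B) and the existence of $\gamma$ depend on the topology of the state space. Both can always be arranged by relabelling the states.

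\begin{thm}\label{T:3}
Let $W$ be any c\`adl\`ag \textsc{Markov} process in a Polish space $E$. There are a compact metric space $\widehat E$, injective Borel maps $\iota_r:E\to\widehat E$ for $r\in D$, and bridges indexed by $(0,\infty)\times\widehat E$, all determined by $D$ and the law of $W$, with the following properties.
\begin{itemize}
\item The process $\widehat W_r:=\iota_r(W_r)$ almost surely has left limits along $D$ at every $t>0$.
\item If default measures and polar sets are formed with $\widehat W$, then a default measure $\widehat\gamma$ exists. Theorem~\ref{T:2}(a) holds, and so does Theorem~\ref{T:2}(b) with $\F_\cdot=\G_\cdot$ and $\phi$ the identity.
\end{itemize}
\end{thm}

\begin{rem}\label{R:indep}
These theorems settle the independent case. Let $X$ be a c\`adl\`ag \textsc{Markov} process, let $Y$ be any process independent of $X$, and let $M=h(\cdot,X,Y)$ be a nonnegative local martingale in the joint filtration, with $\E[M_0]<\infty$. Its projection on the filtration of $X$ is $Z_t=\E[h(t,x,Y_t)]|_{x=X_t}$. We may therefore apply the theorems with $W=X$, with $\phi$ the identity, and with $Z$ in place of $M$. Condition (H) is then void, and \eqref{eq:gamma} has the same value for $M$ as for $Z$. Thus, with no further assumption, \emph{$Z$ is a local martingale if, and only if, $\widehat\gamma$ is carried by a polar set}. Under (B), any default measure on the original state space can be used instead.
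\end{rem}

In the next application the hidden coordinates drive the observed ones, so that $X$ need not be \textsc{Markov}.

\begin{cor}\label{C:2}
Let $1\le m<n$ be integers. Let $\ud W_t=b(t,W_t)\ud t+\ud B_t$ with $W_0=w_0\ne0$, where $B$ is Brownian motion in $\Real^n$ and $b$ is bounded and continuous. Let $\F_\cdot$ be generated by the first $m$ coordinates $X$ of $W$. Every nonnegative local martingale $M=h(\cdot,W)$ has a default measure. Its projection is a local martingale if, and only if, $\gamma_X$ is carried by a set that is polar for $m$--dimensional Brownian motion started at $X_0$. If $h$ is continuous on $[0,\infty)\times(\Real^n\setminus\{0\})$, then \eqref{eq:EA} holds.
\end{cor}

\begin{rem}
Neither (B) nor (H) can simply be deleted from the criterion in Theorem~\ref{T:2}(b). Let $\Theta$ be a fair random sign. Given $\Theta$, let $R$ be a squared \textsc{Bessel} process of dimension $2+\Theta$ started at one. Then $X:=\Theta\sqrt R$ is a continuous \textsc{Markov} process, and $M:=\indic_{\{X>0\}}/X$ is a local martingale in its filtration, so $A=0$. By Section~\ref{S:4}, however, $\gamma_X=\mu\otimes\delta_0$, where $\mu\ne0$ has a bounded density. Lemma~\ref{L:zero} with $m=1$ shows that this measure charges no polar set. With $W=X$, condition (H) is void and (B) fails. With $W=(\Theta,R)$, condition (B) holds and (H) fails.
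\end{rem}

Section~\ref{S:2} collects facts on bridges. Theorems~\ref{T:2} and~\ref{T:3} are proved in Section~\ref{S:3}, and the remaining results in Section~\ref{S:4}.

\section{Bridges and Default Measures}\label{S:2}

\subsection{Two uses of bridges}\label{SS:2.1}

To prepare for Theorem~\ref{T:3}, we distinguish the path $W\in E^D$ from the \emph{state} $S$, which enters \eqref{eq:gamma}, the definition of polarity, and the index of the bridges. Under (B), take $S=W$. In this subsection and in \S\ref{SS:3.1} we use only the following three properties.
\begin{itemize}
\item For $r\in D$, $S_r$ is a Borel function of $W_r$ with values in a fixed Polish space.
\item The left limits $S_{t-}$ along $D$ exist for all $t>0$, almost surely.
\item For $\xi\in\mathcal C_s$, the map $(t,w)\mapsto\P^{t,w}[\xi]$ is continuous for $t>s$, and
\begin{equation}\label{eq:markov}
\E[\xi(W)\mid\cH_r]=\P^{r,S_r}[\xi],\qquad s<r\in D.
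\end{equation}
\end{itemize}
By the monotone class theorem, \eqref{eq:markov} extends to bounded $\W_s$--measurable $\xi$. For $t>\Delta_j$, let $t_j$ be the largest point of $D_j$ strictly below $t$; otherwise put $t_j:=0$.

Let $\mathcal P$ be the $\sigma$--field on $(0,\infty)\times E^D$ generated by the sets $(s,\infty)\times B$ with $s\in D$ and $B\in\W_s$. A finite measure $\nu$ on time-state pairs induces a measure $\overline\nu$ on $\mathcal P$ through
\[
\overline\nu(F):=\int\P^{t,w}[F(t,\cdot)]\,\nu(\ud t,\ud w).
\]

\begin{lem}\label{L:rep}
If $\gamma$ is a default measure, $s<T$ are in $D$, and $B\in\W_s$, then
\[
\overline\gamma((s,T]\times B)=\E[\indic_B(W)(M_s-M_T)].
\]
\end{lem}

\begin{proof}
Take $j$ so large that $s,T\in D_j$. Since $M_r-M_{r^+}$ is $\cH_r$--measurable, \eqref{eq:markov} gives
\begin{equation}\label{eq:discrete}
\E[\xi(W)(M_{s^+}-M_T)]=\int\indic_{\{s<t<T\}}\P^{t,w}[\xi]\,\gamma_j(\ud t,\ud w)
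\end{equation}
for bounded $\W_s$--measurable $\xi$. Replacing $s^+$ by $s$ changes the left side by at most $\|\xi\|_\infty\mu((s,s^+])$, which tends to zero. If $\xi\in\mathcal C_s$, the integrand on the right is bounded, and continuous outside the $\gamma$--null set where $t\in\{s,T\}$. Pass to the limit along the subsequence defining $\gamma$, and apply the monotone class theorem.
\end{proof}

The next lemma is a form of the backward strong \textsc{Markov} property; compare \cite{FPY,CU}.

\begin{lem}\label{L:last}
Let $\Sigma$ be a Borel set that is not polar. There are a compact set $K\subseteq\Sigma$ and a random time $L\ge0$ such that $\P[L>0]>0$, $(L,S_{L-})\in K$ on $\{L>0\}$, and
\[
\E[F(L,W)\indic_{\{L>0\}}]=\overline\nu(F)
\]
for all bounded $\mathcal P$--measurable $F$. Here $\nu:=\P[L>0,\ (L,S_{L-})\in\cdot\,]$.
\end{lem}

\begin{proof}
The measurable section theorem \cite[III.44]{DM} gives a random time $\tau$ such that $(\tau,S_{\tau-})\in\Sigma$ with positive probability. By inner regularity, the same holds for some compact $K\subseteq\Sigma$. Set
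\[
L:=\sup\{t>0\mid(t,S_{t-})\in K\},\qquad\sup\emptyset:=0.
\]
Since $t\mapsto S_{t-}$ is left-continuous, $(L,S_{L-})\in K$ on $\{L>0\}$. By the measurable projection theorem, $\{L>r\}\in\cH_r$ for $r\in D$. Hence $\{L_j=r\}=\{r<L\le r^+\}\in\cH_r$ for $r\in D_j$. For $\xi\in\mathcal C_s$, summing \eqref{eq:markov} over these events yields
\[
\E[\xi(W)\indic_{\{L_j>s\}}]=\E\big[\P^{L_j,S_{L_j}}[\xi]\indic_{\{L_j>s\}}\big].
\]
Letting $j\to\infty$ proves the claim for $F=\indic_{(s,\infty)}\xi$. These functions are closed under products and generate $\mathcal P$, and the constant one is an increasing limit of them. The monotone class theorem concludes the proof.
\end{proof}

\subsection{Existence and support of default measures}

\begin{lem}\label{L:tight}
Let $E$ be a closed subset of a Euclidean space, and assume \textup{(B)}.
\begin{enumerate}
\item Suppose that, for all $s<s_1<T$ in $D$ and all $c>0$,
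\begin{equation}\label{eq:far}
\lim_{|w|\to\infty}\ \sup_{t\in[s_1,T]}\P^{t,w}[|\omega_s|\le c]=0.
\end{equation}
Then $(\gamma_j)$ is tight, so a default measure exists.
\item Suppose also that $W$ solves an \textsc{It\^o} equation with locally bounded coefficients, that $M=h(\cdot,W)$ is a local martingale, and that $h$ is continuous on $[0,\infty)\times(E\setminus\{0\})$. Then $\gamma_j\to\mu\otimes\delta_0$ weakly.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\eps>0$, choose $s<s_1<T$ in $D$ with $\mu((s_1,T)^c)<\eps$, and then $c$ with $\E[M_s\indic_{\{|W_s|>c\}}]<\eps$. Take $\xi=\indic_{\{|\omega_s|>c\}}$ in \eqref{eq:discrete}. The left side is less than $\eps$. By \eqref{eq:far}, the integrand on the right is at least $1/2$ on $[s_1,T)\times\{|w|>c'\}$ for some $c'$. Hence, for large $j$, the complement of $[s_1,T]\times\{|w|\le c'\}$ has $\gamma_j$--mass at most $3\eps$. This proves (1).

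For (2), fix $0<a<a'$ and $T>0$. For $r\in D_j$ with $r\le T$, put $B_r:=\{a\le|W_r|\le a'\}$, and let $\sigma$ be the first time after $r$ at which $|W|$ leaves $(a/2,2a')$. On $B_r$, the process $M$ is bounded on $[r,\sigma\wedge r^+]$ by a constant $C$ that does not depend on $r$ or $j$. Optional sampling gives
\[
\E[\indic_{B_r}(M_r-M_{r^+})]=\E[\indic_{B_r}(M_{\sigma\wedge r^+}-M_{r^+})]\le C\,\P[B_r\cap\{\sigma<r^+\}].
\]
The right side is $O(\Delta_j^2)$, uniformly in $r$, by the \textsc{Burkholder-Davis-Gundy} bound on $\E[\indic_{B_r}|W_{\sigma\wedge r^+}-W_r|^4]$. There are $O(1/\Delta_j)$ values of $r$. So every limit point of $(\gamma_j)$ vanishes on $(0,T)\times\{a<|w|<a'\}$, and must equal $\mu\otimes\delta_0$.
\end{proof}

\section{Proofs of Theorems~\ref{T:2} and~\ref{T:3}}\label{S:3}

\subsection{Proof of Theorem~\ref{T:2}}\label{SS:3.1}

For $s\in D$, let $\mathcal A_s$ be the $\sigma$--field of sets $B\in\W_s$ with $\{W\in B\}\in\F_s$. The rectangles $(s,T]\times B$, with $s<T$ in $D$ and $B\in\mathcal A_s$, form a semiring. It generates a $\sigma$--field $\mathcal P'\subseteq\mathcal P$. Since
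\[
\{z^*>\ell\}=\bigcup_{s\in D}(s,\infty)\times\{z_s>\ell\},
\]
the function $z^*$ is $\mathcal P'$--measurable. On $\mathcal P'$, consider the finite measures
\[
\Qu^A(F):=\E\Big[\int_0^\infty F(t,W)\,\ud A_t\Big],\qquad\Qu^0:=\indic_{\{z^*<\infty\}}\overline\gamma.
\]
Part (a) asserts that they are equal. We write $|\cdot|$ for total mass.

\step1 By \eqref{eq:basic} and Lemma~\ref{L:rep}, we have $\Qu^A\le\overline\gamma$ on the semiring, hence on $\mathcal P'$. The paths of $Z$ are locally bounded, so
\begin{equation}\label{eq:evan}
\P[z^*_t(W)<\infty\text{ for all }t>0]=1.
\end{equation}
Thus $\Qu^A$ is carried by $\{z^*<\infty\}$, and $\Qu^A\le\Qu^0$.

\step2 It remains to show that $|\Qu^A|\ge|\Qu^0|$. By Lemma~\ref{L:rep},
\begin{equation}\label{eq:dom}
0\le\Qu^0((s,T]\times B)\le\E[\indic_B(W)(Z_s-Z_T)],\qquad B\in\mathcal A_s.
\end{equation}
The \textsc{Radon-Nikodym} theorem therefore gives $\F_s$--measurable variables $0\le U_s\le Z_s$, for $s\in D$, such that
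\[
\E[\indic_B(W)U_s]=\Qu^0((s,\infty)\times B),\qquad B\in\mathcal A_s.
\]
By \eqref{eq:dom}, both $U$ and $Z-U$ are supermartingales along $D$, and their expectations are right-continuous. Taking right limits extends them to nonnegative c\`adl\`ag supermartingales on $[0,\infty)$. Moreover, $\E[U_0]=|\Qu^0|$ and $\lim_{t\to\infty}\E[U_t]=0$.

We claim that $U$ is of class (D). Let $\tau$ be an $\F_\cdot$ stopping time with finitely many values, all in $D$. Choose disjoint sets $B_s\in\mathcal A_s$ with $\{\tau=s\}=\{W\in B_s\}$ almost surely. Since $U\le Z$,
\[
\E[U_\tau\indic_{\{U_\tau>\ell\}}]\le\sum_s\Qu^0\big((s,\infty)\times(B_s\cap\{z_s>\ell\})\big)\le\Qu^0(z^*>\ell).
\]
Right-continuity and \textsc{Fatou}'s lemma extend the resulting bound to all finite stopping times. As $\ell\to\infty$, the right side decreases to $\Qu^0(z^*=\infty)=0$, which proves the claim.

The predictable nondecreasing part $A^U$ of $U$ thus satisfies $\E[A^U_\infty]=|\Qu^0|$. Since $Z-U$ is a supermartingale, uniqueness of the \textsc{Doob-Meyer} decomposition shows that $A-A^U$ is nondecreasing. Hence $|\Qu^A|\ge|\Qu^0|$, and (a) follows.

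\step3 The Borel set
\[
\Sigma_0:=\{(t,w)\mid\P^{t,w}[z^*_t=\infty]>0\}
\]
is polar for $S$. Otherwise, apply Lemma~\ref{L:last} to $\Sigma_0$ with $F=\indic_{\{z^*=\infty\}}$. The left side there is zero by \eqref{eq:evan}. The right side is positive, because $\nu$ is nonzero and carried by $\Sigma_0$.

In the setting of (b), choose each $z_s$ to be a function of $(\phi(\omega_r))_{r\le s}$. By (H), whether $(t,w)$ lies in $\Sigma_0$ then depends only on $(t,\phi(w))$. So the images of $\Sigma_0$ and of its complement under $(t,w)\mapsto(t,\phi(w))$ are disjoint analytic sets. \textsc{Lusin}'s separation theorem yields a Borel set $\Sigma$ whose preimage is $\Sigma_0$. (If $\phi$ is the identity, simply take $\Sigma=\Sigma_0$.) Since $X_{t-}=\phi(S_{t-})$, the set $\Sigma$ is polar for $X$.

\step4 Define a measure $\alpha$ by $\int g\,\ud\alpha:=\E[\int_0^\infty g(t,X_{t-})\ud A_t]$. For bounded continuous $g\ge0$, the inequality \eqref{eq:basic} gives
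\[
\E\Big[\int_{(\Delta_j,\infty)}g(t_j,X_{t_j})\,\ud A_t\Big]=\sum_{r\in D_j}\E[g(r,X_r)(A_{r^+}-A_r)]\le\int g(t,\phi(w))\,\gamma_j(\ud t,\ud w).
\]
In the limit we obtain $\alpha\le\gamma_X$. By its definition, $\alpha$ charges no polar set, so $\alpha\le\indic_{\Sigma^c}\gamma_X$. On the other hand, part (a) and the definition of $\Sigma_0$ give
\begin{equation}\label{eq:lower}
\Qu^A=\Qu^0\ge\overline{\indic_{\Sigma_0^c}\gamma}.
\end{equation}
In particular, $|\alpha|=|\Qu^A|\ge\gamma(\Sigma_0^c)=\gamma_X(\Sigma^c)$. It follows that $\alpha=\indic_{\Sigma^c}\gamma_X$ and that equality holds in \eqref{eq:lower}.

Thus $\gamma_X=\alpha+\indic_\Sigma\gamma_X$, which identifies $\alpha$ as $\gamma_X^{\mathrm{reg}}$. Equality in \eqref{eq:lower} is \eqref{eq:Ab} for this $\Sigma$, and any other admissible set differs from it by a $\gamma_X$--null set. Finally, $Z$ is a local martingale exactly when $\alpha=0$. Since $\gamma_X$ has time marginal $\mu$, the process $N$ is a martingale exactly when $\alpha=\gamma_X$. \qed

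\subsection{Proof of Theorem~\ref{T:3}}

We adjoin to each state the conditional law of the past. This is a time-reversed version of \textsc{Knight}'s prediction process \cite{Kn}.

Every Polish space is homeomorphic to a Borel subset of a compact metric space, so we may assume that $E$ is compact. Then $E^D$ is compact and metrisable, and so is the space $\mathcal M$ of probabilities on it. Fix a point of $E$, and let $\kappa_r:E^D\to E^D$ replace all coordinates with index at least $r$ by that point. Let $\pi_r(w)$ be a regular conditional law of $\kappa_rW$ given $W_r=w$. Define
\[
\widehat E:=E\times\mathcal M,\qquad\iota_r(w):=(w,\pi_r(w)),\qquad\P^{t,(w,\pi)}:=\pi|_{\W_{t-}}.
\]

We check the three properties in \S\ref{SS:2.1} for $S=\widehat W$. The first is clear. For $\xi\in\mathcal C_s$, the map $\pi\mapsto\pi[\xi]$ is continuous, and $\xi\circ\kappa_r=\xi$ for $r>s$. Together with the \textsc{Markov} property, this gives the third.

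For the second, let $\xi$ be a continuous function of finitely many coordinates. Then
\[
\pi_r(W_r)[\xi]=\E[\xi(\kappa_rW)\mid\cH_r],\qquad r\in D.
\]
The function $\xi\circ\kappa_r$ does not vary with $r$ on each of finitely many intervals that partition $(0,\infty)$. On each of them, the displayed process is a bounded reversed martingale. By the upcrossing inequality, it almost surely has left limits along $D$ everywhere. A countable family of such $\xi$ is dense in $C(E^D)$, so $\widehat W$ has left limits.

Finally, $(\gamma_j)$ is tight, since $\widehat E$ is compact and the time marginals converge. The proof in \S\ref{SS:3.1} now applies. \qed

\section{Proofs of Theorem~\ref{T:1} and the Corollaries}\label{S:4}

\subsection{The zero set of a squared Bessel process}\label{SS:4.1}

We recall two formulas from \cite[Section~XI.1]{RY}. In dimension $d>0$, the transition density with respect to $y^{d/2-1}\ud y$ is
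\begin{equation}\label{eq:p}
p_t(x,y)=k^d_t(x+y)\sum_{i\ge0}\frac{(xy/(4t^2))^i}{i!\,\Gamma(i+d/2)}.
\end{equation}
It is continuous and positive for $t>0$ and $x,y\ge0$. In any dimension $d\ge0$, the \textsc{Laplace} transform of a squared \textsc{Bessel} process $V$ started at $x$ gives
\begin{equation}\label{eq:exit}
\E[k^d_r(V_t)]=k^d_{r+t}(x),\qquad r>0,\quad t\ge0.
\end{equation}

For $d>0$, let $\P^{t,w}$ have density $p_{t-s}(\omega_s,w)/p_t(x,w)$ on $\W_s$, $s<t$, with respect to the law of $V$. These measures are consistent by the \textsc{Chapman-Kolmogorov} equations, and they satisfy (B) by \textsc{Scheff\'e}'s lemma. For $w=0$, the density is $k^d_{t-s}(\omega_s)/k^d_t(x)$. The series in \eqref{eq:p} lies between a positive constant and a multiple of $\exp(2\sqrt{xy}/t)$. Hence the probability in \eqref{eq:far} is at most $C\exp(C\sqrt w-sw/(2T^2))$, and \eqref{eq:far} holds.

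In the next lemma, $\mu$ is any finite measure on $(0,\infty)$, the set $G$ is given by \eqref{eq:G}, and
\[
J^\eps(B):=\int_B\frac{\indic_{\{X_u\le\eps\}}}{\P[X_u\le\eps]}\,\mu(\ud u).
\]
Note that $\E[J^\eps(B)]=\mu(B)$.

\begin{lem}\label{L:zero}
Assume that $m>0$. The following statements hold.
\begin{enumerate}
\item The set $G^c\times\{0\}$ is polar for $X$, and $J^\eps(G^c)\to0$ in probability.
\item For every Borel $B\subseteq G$, $J^\eps(B)$ converges in $L^1$ to some $J(B)$. The process $J(G\cap(0,\cdot\,])$ has a continuous nondecreasing modification.
\item $(\mu\otimes\delta_0)^{\mathrm{reg}}=\mu|_G\otimes\delta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite measure $\lambda$, write $I\lambda(t):=\int|t-u|^{-m/2}\lambda(\ud u)$. This function is lower semicontinuous.

Suppose that $G^c\times\{0\}$ is not polar, and take $L$ from Lemma~\ref{L:last}. Its law $\lambda$ on $\{L>0\}$ is nonzero and carried by a compact set $K\subseteq G^c$. It has no atoms, since $\P[X_t=0]=0$ for $t>0$. For $s\in D$, Lemma~\ref{L:last} gives
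\[
\int_{(s,\infty)}\frac{k^m_{t-s}(X_s)}{k^m_t(x_0)}\,\lambda(\ud t)=\P[L>s\mid\F_s]\le1.
\]
As $X_s$ takes arbitrarily small values, monotone convergence yields
\[
\int_{(s,\infty)}(t-s)^{-m/2}\lambda(\ud t)\le2^{m/2}\max_{t\in K}k^m_t(x_0).
\]
By \textsc{Fatou}'s lemma, this bound holds for all $s>0$. Since $\lambda$ has no atoms, symmetry gives $\int I\lambda\,\ud\lambda<\infty$.

For some $c$, the restriction $\lambda'$ of $\lambda$ to the compact set $K':=K\cap\{I\lambda\le c\}$ is therefore nonzero. If $u'$ is a point of $K'$ nearest to $u$, then $|u'-t|\le2|u-t|$ for $t\in K'$. Hence $I\lambda'\le2^{m/2}c$ everywhere. But $I\mu=\infty$ on $K'$, so
\[
\infty=\int I\mu\,\ud\lambda'=\int I\lambda'\,\ud\mu<\infty,
\]
a contradiction. Thus $G^c\times\{0\}$ is polar. For each compact $K\subseteq G^c$ we now have $\min_KX>0$, so that $J^\eps(K)=0$ for small $\eps$, almost surely. Since $\E[J^\eps(G^c\setminus K)]=\mu(G^c\setminus K)$ can be made arbitrarily small, (1) follows.

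For (2), note that $G$ is the increasing union of the sets $G_\ell:=[1/\ell,\ell]\cap\{I\mu\le\ell\}$, and contains no atom of $\mu$. For $u<v$ in $G_\ell$, continuity of \eqref{eq:p} gives
\[
\lim_{\eps,\eta\downarrow0}\frac{\P[X_u\le\eps,\,X_v\le\eta]}{\P[X_u\le\eps]\,\P[X_v\le\eta]}=\frac{p_{v-u}(0,0)}{p_v(x_0,0)}.
\]
For $\eps,\eta\le1$, the ratio is at most $C_\ell(v-u)^{-m/2}$. Indeed, comparison with the process started at zero gives $\P[X_v\le\eta\mid X_u]\le C(\eta/(v-u))^{m/2}$, while $\eta^{-m/2}\P[X_v\le\eta]$ is bounded away from zero for $v\in[1/\ell,\ell]$.

For Borel $B\subseteq G_\ell$, dominated convergence now shows that $\E[J^\eps(B)J^\eta(B)]$ has a finite limit as $\eps,\eta\downarrow0$. So $J^\eps(B)$ converges in $L^2$, and
\begin{equation}\label{eq:L2}
\E[J(B)^2]\le C_\ell\iint_{B\times B}|u-v|^{-m/2}\mu(\ud u)\mu(\ud v).
\end{equation}
Since $\E[J^\eps(G\setminus G_\ell)]=\mu(G\setminus G_\ell)\to0$, convergence in $L^1$ follows for every Borel $B\subseteq G$, with $\E[J(B)]=\mu(B)$.

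The process $J(G\cap(0,\cdot\,])$ has continuous expectation, and so has a nondecreasing right-continuous modification. With $B_i:=G_\ell\cap(i\Delta_j,(i+1)\Delta_j]$, its largest jump is at most
\[
J(G\setminus G_\ell)+\Big(\sum_{i\ge0}J(B_i)^2\Big)^{1/2}.
\]
By \eqref{eq:L2}, the expectation of this bound tends to zero when first $j\to\infty$ and then $\ell\to\infty$. This proves (2).

Finally, if $K\subseteq G$ is compact and $K\times\{0\}$ is polar, then $J^\eps(K)\to0$ almost surely, so $\mu(K)=\E[J(K)]=0$. By inner regularity, $\mu|_G\otimes\delta_0$ charges no polar set. Together with (1), this gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}}
We identify the default measure, and then treat the cases $m>0$ and $m=0$.

\step1 The process $M$ is continuous and adapted to the filtration of $R$, so it is also a local martingale there. By \S\ref{SS:4.1} and Lemma~\ref{L:tight}, the measures \eqref{eq:gamma} formed with $R$ converge to $\mu\otimes\delta_0$. Since $0\le X\le R$ and $\E[M_r-M_{r^+}\mid\G_r]\ge0$, so do the measures formed with $X$.

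\step2 Let $m>0$. By Remark~\ref{R:indep}, Theorem~\ref{T:2}(b) applies with $W=X$ and $\gamma=\mu\otimes\delta_0$. Lemma~\ref{L:zero}(3) then gives \eqref{eq:EA}.

Let $C$ be the continuous modification of $J(G\cap(0,\cdot\,])$. For $s<T$ in $D$ and $\xi\in\mathcal C_s$, continuity of the bridges yields
\begin{align*}
\E[\xi(X)(C_T-C_s)]&=\lim_{\eps\downarrow0}\int_{G\cap(s,T]}\E[\xi(X)\mid X_u\le\eps]\,\mu(\ud u)\\
&=\int_{G\cap(s,T]}\P^{u,0}[\xi]\,\mu(\ud u)=\E[\xi(X)(A_T-A_s)].
\end{align*}
The last equality is \eqref{eq:Ab} with $\Sigma=G^c\times\{0\}$. So $C-A$ is a predictable martingale of finite variation that starts at zero, and $A=C$. Now \eqref{eq:A} follows from Lemma~\ref{L:zero}(1) and (2).

\step3 Let $m=0$. Since $R$ is \textsc{Markov} in $\G_\cdot$, Lemma~\ref{L:rep} applied to $R$ gives, for $s<T$ in $D$,
\[
\E[M_s-M_T\mid\G_s]=\int_{(s,T]}\frac{k^n_{u-s}(R_s)}{k^n_u(R_0)}\,\mu(\ud u).
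\]
We have $k^n_r(x+y)=k^0_r(x)k^n_r(y)$. Averaging over $Y_s$ with \eqref{eq:exit} therefore yields
\[
\E[Z_s-Z_T\mid\F_s]=\int_{(s,T]}\frac{k^0_{u-s}(X_s)}{k^0_u(x_0)}\,\mu(\ud u).
\]
Letting $r\downarrow0$ in \eqref{eq:exit} shows that $k^0_{u-s}(X_s)=\P[X_u=0\mid\F_s]$ and $k^0_u(x_0)=\P[X_u=0]$. Hence $Z+C$ is a martingale, where
\[
C_t:=\int_{(0,t]}\frac{\indic_{\{X_u=0\}}}{\P[X_u=0]}\,\mu(\ud u).
\]
This process is predictable, since $X$ is continuous and $\mu$ is deterministic. Thus $A=C$, which gives \eqref{eq:EA}. \textsc{Scheff\'e}'s lemma under $\mu\otimes\P$ gives \eqref{eq:A}. \qed

\subsection{Proof of Corollary~\ref{C:1}}

The formula for $Z$ follows from independence. For $n>2$ we have $s_n(w)=c_n\int_0^\infty k^n_u(w)\ud u$. For $n=2$, \textsc{Frullani}'s integral gives $s_2(w)=c_2\int_0^\infty(k^2_u(w)-k^2_u(1))\ud u$, with an integrand of constant sign. In both cases $s_n(R_T)$ is integrable for $T>0$, by \eqref{eq:p}. \textsc{Fubini}'s theorem and \eqref{eq:exit} yield, for $t\le T$,
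\[
s_n(R_t)-\E[s_n(R_T)\mid\G_t]=h(t,R_t),\qquad h(t,w):=c_n\int_0^{(T-t)\vee0}k^n_u(w)\,\ud u.
\]
Since $s_n(R)$ is a local martingale, Theorem~\ref{T:1} applies to $h$, with
\[
\mu(\ud u)=c_nk^n_u(R_0)\indic_{\{u\le T\}}\ud u.
\]
Subtracting a martingale affects neither $A$ nor the martingale property of $N$ on $[0,T]$. The density of $\mu$ is bounded, and is continuous and positive on $(0,T)$. Hence $\mu(G)=0$ if $m\ge2$, and $G=(0,\infty)$ if $m<2$. This proves the assertions about $N$ and the case $m\ge2$. The case $m=0$ follows from Step~3 above.

For $0<m<2$, \eqref{eq:p} gives
\[
\lim_{\eps\downarrow0}m\eps^{-m/2}\,\P[X_u\le\eps]=\frac{2k^m_u(x_0)}{\Gamma(m/2)},
\]
locally uniformly in $u>0$. Also, $m\eps^{-m/2}\indic_{\{X_u\le\eps\}}\ud u$ converges weakly to $\ud\Lambda_u$ on compact intervals. Insert these limits in \eqref{eq:A}, and use $k^n_u(R_0)=k^m_u(x_0)k^{n-m}_u(y_0)$. This gives the asserted increments of $A$ over $(s,t]$ for $0<s<t\le T$. Let $s\downarrow0$ to conclude. \qed

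\subsection{Proof of Corollary~\ref{C:2}}

We verify (B), (H) and \eqref{eq:far}. By \textsc{Girsanov}'s theorem, the law of $W$ on $[0,t]$ has density
\[
\mathcal E_t(\omega):=\exp\Big(\int_0^tb(r,\omega_r)\cdot\ud\omega_r-\frac12\int_0^t|b(r,\omega_r)|^2\ud r\Big)
\]
with respect to \textsc{Wiener} measure started at $w_0$. By \cite{Kar}, the stochastic integral can be taken to be a single measurable functional of the path that is valid under every semimartingale law.

Let $\beta$ be a standard Brownian bridge in $\Real^n$ on $[0,1]$. Set
\[
\omega^{t,w}_{tu}:=w_0+u(w-w_0)+\sqrt t\,\beta_u,\quad u\in[0,1],\qquad\mathcal E^{t,w}:=\mathcal E_t(\omega^{t,w}).
\]
By \textsc{Bayes}' formula, the conditional laws of $W$ given $W_t=w$ are
\[
\P^{t,w}[\xi]:=\frac{\E[\mathcal E^{t,w}\xi(\omega^{t,w})]}{\E[\mathcal E^{t,w}]}.
\]
The process $\beta$ is a Brownian motion plus a drift of total variation
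\[
\int_0^1\frac{|\beta_u|}{1-u}\,\ud u=\int_0^1\frac{2|\beta_u|}{\sqrt{1-u}}\,\frac{\ud u}{2\sqrt{1-u}}.
\]
This variable has all exponential moments by \textsc{Jensen}'s inequality, because $\beta_u/\sqrt{1-u}$ is centred Gaussian with covariance at most the identity. Since $b$ is bounded, it follows that
\begin{equation}\label{eq:mom}
\E\big[(\mathcal E^{t,w})^{\pm2}\big]\le\e^{C_T(1+|w|)},\qquad t\le T.
\end{equation}

By dominated convergence for stochastic integrals against $\beta$, the map $(t,w)\mapsto\mathcal E^{t,w}$ is continuous in probability. By \eqref{eq:mom}, it is continuous in $L^1$, and (B) follows. Since $\mathcal E^{t,w}>0$, the law of the first $m$ coordinates under $\P^{t,w}$ is equivalent to that of a Brownian bridge ending at $\phi(w)$. This is (H). For $s<t\le T$, the \textsc{Cauchy-Schwarz} inequality and \eqref{eq:mom} give
\[
\P^{t,w}[|\omega_s|\le c]\le\e^{C_T(1+|w|)}\,\P[|\omega^{t,w}_s|\le c]^{1/2}.
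\]
The vector $\omega^{t,w}_s$ is Gaussian, with mean $w_0+(s/t)(w-w_0)$ and covariance at most $s$ times the identity. So the last factor has Gaussian decay in $|w|$, uniformly in $t$, and \eqref{eq:far} holds.

Lemma~\ref{L:tight}(1) and Theorem~\ref{T:2}(b) now apply. The law of $X$ is equivalent to that of Brownian motion on every bounded interval, so the two have the same polar sets. This proves the criterion. If $h$ is continuous away from the origin, Lemma~\ref{L:tight}(2) gives $\gamma_X=\mu\otimes\delta_0$. The squared modulus of $m$--dimensional Brownian motion is a squared \textsc{Bessel} process of dimension $m$, so Lemma~\ref{L:zero}(3) yields \eqref{eq:EA}. \qed

\begin{thebibliography}{BMP23}

\bibitem[BMP23]{BMP} F.~Biagini, A.~Mazzon, and A.-P.~Perkki\"o, \emph{Optional projection under equivalent local martingale measures}, Finance Stoch. \textbf{27} (2023); arXiv:2003.09940.

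\bibitem[CU11]{CU} L.~Chaumont and G.~Uribe Bravo, \emph{Markovian bridges: weak continuity and pathwise constructions}, Ann. Probab. \textbf{39} (2011), 609--647.

\bibitem[DM]{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential} and \emph{Probabilities and Potential B}, North-Holland, 1978 and 1982.

\bibitem[Dyn75]{D1} E.~B.~Dynkin, \emph{Additive functionals of Markov processes and stochastic systems}, Ann. Inst. Fourier \textbf{25} (1975), no.~3--4, 177--200.

\bibitem[Dyn77]{D2} E.~B.~Dynkin, \emph{Markov systems and their additive functionals}, Ann. Probab. \textbf{5} (1977), 653--677.

\bibitem[ELY99]{ELY} K.~D.~Elworthy, X.-M.~Li, and M.~Yor, \emph{The importance of strictly local martingales; applications to radial Ornstein-Uhlenbeck processes}, Probab. Theory Related Fields \textbf{115} (1999), 325--355.

\bibitem[Fan89]{Fan} A.~H.~Fan, \emph{D\'ecompositions de mesures et recouvrements al\'eatoires}, Publ. Math. Orsay 89-03, 1989.

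\bibitem[FPY93]{FPY} P.~Fitzsimmons, J.~Pitman, and M.~Yor, \emph{Markovian bridges: construction, Palm interpretation, and splicing}, Seminar on Stochastic Processes 1992, Birkh\"auser, 1993, 101--134.

\bibitem[F\"ol72]{F} H.~F\"ollmer, \emph{The exit measure of a supermartingale}, Z. Wahrsch. Verw. Gebiete \textbf{21} (1972), 154--166.

\bibitem[FP11]{FP} H.~F\"ollmer and P.~Protter, \emph{Local martingales and filtration shrinkage}, ESAIM Probab. Stat. \textbf{15} (2011), S25--S38.

\bibitem[Haw71]{H} J.~Hawkes, \emph{On the Hausdorff dimension of the intersection of the range of a stable process with a Borel set}, Z. Wahrsch. Verw. Gebiete \textbf{19} (1971), 90--102.

\bibitem[Kah87]{Kah} J.-P.~Kahane, \emph{Positive martingales and random measures}, Chinese Ann. Math. Ser. B \textbf{8} (1987), 1--12.

\bibitem[Kar95]{Kar} R.~L.~Karandikar, \emph{On pathwise stochastic integration}, Stochastic Process. Appl. \textbf{57} (1995), 11--18.

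\bibitem[KR19]{KR} C.~Kardaras and J.~Ruf, \emph{Projections of scaled Bessel processes}, Electron. Commun. Probab. \textbf{24} (2019); numbering as in arXiv:1805.01404.

\bibitem[KR20]{KR2} C.~Kardaras and J.~Ruf, \emph{Filtration shrinkage, the structure of deflators, and failure of market completeness}, Finance Stoch. \textbf{24} (2020), 871--901.

\bibitem[Kni75]{Kn} F.~B.~Knight, \emph{A predictive view of continuous time processes}, Ann. Probab. \textbf{3} (1975), 573--596.

\bibitem[Lar14]{L} M.~Larsson, \emph{Filtration shrinkage, strict local martingales and the F\"ollmer measure}, Ann. Appl. Probab. \textbf{24} (2014), 1739--1766.

\bibitem[Rev70]{R} D.~Revuz, \emph{Mesures associ\'ees aux fonctionnelles additives de Markov. I}, Trans. Amer. Math. Soc. \textbf{148} (1970), 501--531.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, third ed., Springer, 1999.

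\end{thebibliography}
\end{document}
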